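# Irreducible IPR fullerenes without generating clusters or caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goedgebeur and McKay showed, with several computer searches, that the irreducible IPR fullerenes are four infinite families of nanotubes and 36 further fullerenes. We prove by hand that an IPR fullerene with more than 324 vertices is irreducible exactly when it is one of these nanotubes. The full classification then needs a single computation, a direct test of the smaller IPR fullerenes. We quote its outcome, so the number 36 is not derived by hand.

## 1 Introduction

By a *fullerene* we mean a 3-regular plane graph whose faces have size 5 or 6. It is *IPR* if no two of its twelve pentagons are adjacent. We work with the dual triangulation $G$, whose vertices are *5-vertices* or *6-vertices* according to their degree. The number $n$ of triangles of $G$ is the number of vertices of the fullerene.

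Hasheminezhad, Fleischner and McKay [5] introduced the $L$ and $B$ reductions, on which the generator *buckygen* [3] is based. An IPR fullerene is *irreducible* if none of these reductions turns it into an IPR fullerene. Goedgebeur and McKay [4] classified the irreducible ones. Their proof uses a generator for clusters of pentagons, a generator for nanotube caps, computer experiments with inserted rings of hexagons, and an exhaustive test of the IPR fullerenes with at most 330 vertices.

This article replaces all of these except the exhaustive test by a hand argument. The main tool is Lemma 4, which shows that a short path always gives an admissible reduction. Small clusters can then be settled by reading off angles along their boundaries. The result falls short of a computer-free proof of the whole classification, because the exhaustive test is taken from [4] and has not been repeated. No other result of [4] is used.

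Several ideas are borrowed. Clusters, the five exceptional 6-clusters, the short substitute reduction in Lemma 8, and the use of boundary length to bound $n$ come from [4]. Straightening a shortest path comes from [5], and the flat metric is that of Thurston [7]. Lemmas 2 and 3 are elementary relatives of results on patch boundaries [1] and small edge-cuts [6].

Section 2 describes the reductions. Section 3 classifies the irreducible IPR fullerenes with $n>324$. Section 4 adds the finite test.

## 2 Construction operations

From now on $G$ is a dual IPR fullerene, and dist is its graph distance. We make every triangle equilateral with side 1. **Angles are measured in units of 30°**, so the total angle at a 5-vertex is 10. A disc with no 5-vertex in its interior can be *developed* (unfolded) into the triangular lattice. There $(x,y)$ means $xe_1+ye_2$, where $e_1,e_2$ are unit vectors at 60°.

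Two 5-vertices with a common neighbour are joined by a straight segment, which we call a *link*. An *s-link* has length $\sqrt3$ and crosses one edge. A *t-link* has length 2 and runs along two edges. We use the following facts without comment.

- Links do not cross.
- Two links at a vertex make an angle of at least 2, which is even exactly when they have the same type.
- An angle 2 is closed by a third link into an equilateral triangle. Two consecutive angles 3 are closed by a fourth link into a rectangle.

The 5-vertices and links form a plane graph. A component with $k$ vertices is a *$k$-cluster*. A *leaf* is a vertex with one link. An *ear* is a vertex with exactly two links, at angle 2.

A *route* of length $d=A+B$ is a walk $v_0,\dots,v_d$ from a 5-vertex through 6-vertices to a 5-vertex, developed with either orientation as
$$(0,0),(1,0),\dots,(A,0),(A,1),\dots,(A,B),\qquad A\ge1,\ B\ge0 .$$
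Its *sectors* are the triangles $(0,0),(1,0),(0,1)$ and $(A,B),(A-1,B),(A,B-1)$. A straight walk thus carries two routes, which are mirror images. The *tip* at an end is the neighbour opposite the sector. Neighbours of the route with $y=-1$ or $x=A+1$ are *outer*, and the others are *inner*.

The reduction along a route is *admissible* if the route and its $2d+4$ neighbours are all distinct. It deletes the route and closes the hole by translating the outer side by $(-1,1)$. The tips get no new edges and become 5-vertices, and all other degrees are preserved. This is the reduction $L_{d-1}$ if $B=0$, and $B_{A-1,B-1}$ otherwise.

The new edges join the outer and inner neighbours that differed by $(-2,2)$, $(-1,2)$ or $(-2,1)$. A link joining such a pair is *fatal*. An end of the route is *blocked* if its tip has a second 5-vertex as a neighbour. Equivalently, the end has a link at angle 4, 5 or 6 from the bisector of its sector. The definitions give:

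**Observation 1.** *An admissible reduction yields a dual IPR fullerene if and only if neither end is blocked, no link is fatal, and the tips are not adjacent.*

## 3 Irreducible IPR fullerenes

### 3.1 Definitions and preliminaries

A *patch* is a triangulated disc $D$ immersed in $G$, so it may overlap itself. We write $j$ for the number of its interior 5-vertices. If $\tau(v)$ counts the triangles of $D$ at $v$, Euler's formula gives
$$\sum_{v\in\partial D}(3-\tau(v))=6-j. \tag{1}$$
A disc bounded by links and edges is covered by a patch with the same interior 5-vertices, in whose boundary each link contributes two edges. To get this patch, replace each s-link by the two edges passing it on the outside.

Let $D_r$ be the subcomplex spanned by the vertices at distance at least $r$ from $\partial D$. Its components are simply connected. Its *perimeter* is the total length of their boundary walks.

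**Lemma 2.** *Let $D$ have boundary length at most $L$, and let $c=6-j\ge0$.*

*(a) If $rc>L$, then $D_r$ is empty. Otherwise $D_r$ has perimeter at most $L-rc$, and at most $r(2L-rc)$ triangles lie outside it.*

*(b) If $c>0$, then $D$ has at most $L^2/c$ triangles.*

*Proof.* Let $\ell$ be the boundary length. Suppose first that $D$ has an interior vertex and no chord. Then $D_1$ is connected, say with $V$ vertices and perimeter $\ell'$. It has $3V-3-\ell'$ edges, so $2\ell'+6-j$ edges leave it. These are as many as the $\ell+\ell'$ triangles outside it. Hence
$$\ell'=\ell-6+j. \tag{2}$$

In general the chords cut $D$ into $t$ triangles and $m$ patches of this kind. If $m=0$, there are $\ell-2$ triangles. If $m\ge1$, summing (2) shows that $D_1$ has perimeter $\ell-2-t-4m+j\le\ell-c$, with equality only when there is no chord. It also shows that $2\ell-4-t-2m+j\le2\ell-c$ triangles lie outside $D_1$. Repeating this in the 2-connected blocks of $D_1,D_2,\dots$ proves (a).

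For (b), take $r=\lfloor L/c\rfloor$. Since $D_{r+1}$ is empty, $D_r$ has at most $\max(0,L-rc-2)\le(L-rc)^2/c$ triangles. Add the bound from (a). ∎

**Lemma 3.** *Let a patch have boundary length $L$, with $b$ 5-vertices on the boundary. For $j=1,\dots,6$ we have, respectively,*
$$L\ge 5+b,\quad 8,\quad 9,\quad 10,\quad 10,\quad 8 .$$
*If $j=2$ and $b\ge3$, then $L\ge9$.*

*Proof.* We use induction on the number of triangles. Suppose a chord cuts the patch in two. If one piece has no interior 5-vertex, apply induction to the other, noting that each additional boundary vertex adds 1 to $L$. Otherwise induction gives $L\ge8+b$ if $j=2$, and $L\ge11$ if $j\ge3$.

If there is no chord, then $L=L'+6-j$, where $L'$ is the perimeter of $D_1$. Let $i$ of the $j$ 5-vertices be interior to $D_1$. The others lie on its boundary walk and are pairwise non-adjacent. So $L'\ge2j$ if $i=0$ and $j\ge2$. Induction on the blocks of $D_1$ gives:

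- $L'\ge4+j$ if $i=1$;
- $L'\ge8$ if $i\ge2$;
- $L'\ge9$ if $2\le i\le5$ and $j\ge5$.

Here a 5-vertex outside the block considered adds at least 1 to $L'$. Thus $L'\ge4,6,8,9,8$ for $j=2,\dots,6$, as required.

It remains to bound $b$. For $j=1$ we may assume $L\le8$, since $b\le L/2$. Then $D_1$ is a vertex, an edge or a triangle, and $L=5,7,8$. The 5-vertex has $5,4,3$ consecutive neighbours on the boundary, so $b\le0,2,3$. For $j=2$ and $L=8$, the complex $D_1$ is a path with two edges or a pair of triangles. The two 5-vertices then have at least six neighbours on the boundary, so $b\le2$. ∎

**Lemma 4.** *If a route of length $d$ has $\operatorname{dist}(v_0,v_d)\ge d-3$, then its reduction is admissible and its tips are not adjacent.*

*Proof.* Let $\Pi$ be the abstract disc formed by the route and its incident triangles. A *shortcut* is a walk $S$ of length 1 or 2 in $G$, from $v_k$ to $v_i$ with $i<k$, that is not the image of a walk from $v_k$ to $v_i$ in $\Pi$. If two vertices of $\Pi$ coincide in $G$, a shortcut exists.

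Choose one minimising $k-i+|S|$. Together with $v_i,\dots,v_k$ it forms a cycle $Y$. At each vertex of $S$ there are at least two triangles on each side of $Y$, since a single triangle could be cut off to give a smaller shortcut.

On either side, only the vertices of $S$ and the bend can contribute positively to (1), and each contributes at most 1. So both sides have $j\ge2$. One side has $j\le6$, so $|Y|\ge8$ by Lemma 3. Hence
$$\operatorname{dist}(v_0,v_d)\le d-(k-i)+|S|\le d-4,$$
a contradiction. So the reduction is admissible.

Now suppose the tips are adjacent. With the route they form a cycle of length $d+3$. On each side, the two ends and the bend contribute a total of 1 to (1). A tip with only one triangle on that side would make the other tip adjacent to both ends. If both tips had two triangles, some vertex would be adjacent to both tips and both ends. Neither happens, because $\Pi$ is embedded.

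So the tips contribute at most 1, and both sides have $j\ge4$. The ends lie on the cycle, so one side has $j\le5$. Lemma 3 gives $d\ge7$, whereas $\operatorname{dist}(v_0,v_d)\le3$. This is again a contradiction. ∎

In particular, Lemma 4 applies to every route with distinct ends and $d\le5$, and also to $d=6$ if the ends are not linked.

A *stretch* is a walk along the boundary of a face of a cluster. We record its link types and face angles as a word. For example, t5s is a t-link followed by an s-link, with angle 5 in the face.

Table 1 develops the stretches we need, starting at $(0,0)$. The last point $(A,B)$ determines a route on the face side. The *offset* at an end is the angle from the end link to the bisector of the sector, counted positively into the face. A second pair of offsets refers to the mirror route. Stretches may also be read backwards.

| Stretch | Further vertices | Offsets (start, end) |
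|---|---|---|
| s | (1,1) | (0,0) |
| t | (2,0) | (−1,1), (1,−1) |
| t3s | (0,2), (2,1) | (1,2) |
| s4s | (1,1), (3,0) | (0,2), (2,0) |
| t4t | (0,2), (2,2) | (1,1) |
| t5s | (0,2), (1,3) | (1,0) |
| s6s | (1,1), (2,2) | (0,0) |
| t3s6s | (0,2), (2,1), (4,0) | (1,2), (3,0) |
| s3t5s | (−1,2), (1,2), (3,1) | (2,2) |
| s4s4s † | (−1,2), (0,3), (2,2) | (2,2) |
| t5s4s † | (0,2), (1,3), (3,2) | (1,2) |
| s5t5s | (1,1), (3,1), (5,0) | (0,2), (2,0) |
| s6s4s | (1,1), (2,2), (4,1) | (0,2) |
| s6s6s | (1,1), (2,2), (3,3) | (0,0) |
| s6s4s6s | (1,1), (2,2), (4,1), (6,0) | (0,2), (2,0) |
| t5s4s6s | (0,2), (1,3), (3,2), (5,1) | (1,2) |
| t3s8s3t | (0,2), (2,1), (3,2), (5,0) | (1,3) |

**Table 1.** In the rows marked †, the face angles at both ends are assumed to be at least 4.

The blocking condition now reads:

> An end with offset $a$ is blocked exactly when it has a link at angle $4+a$, $5+a$ or $6+a$ from the end link, measured starting through the face.

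For the offsets in the table, a leaf is therefore never blocked. An ear seen from its angle 8 is not blocked if $a\le1$. We call a stretch *free* if neither end is blocked for one of its pairs of offsets.

**Lemma 5.** *Suppose a stretch in Table 1 is free and has distinct ends, which are not linked if $A+B=6$. Then $G$ is reducible.*

*Proof.* Consider a lattice point on the route, next to it on the inner side, or between it and the stretch. The coordinates show that it is one of the following:

- a vertex of the stretch;
- a neighbour of such a vertex;
- a point at link distance from such a vertex, in a direction strictly inside the face angle.

Points of the second kind are 6-vertices by the IPR property. Points of the third kind are 6-vertices because no link enters the face. So the route exists. A link crossing it would have to leave a vertex of the stretch into the face, so none does. Apply Lemma 4 and Observation 1. ∎

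### 3.2 Reducibility of $k$-clusters $(2\le k\le6)$

In this subsection $G$ is irreducible, $n>324$, and $C$ is a $k$-cluster with $2\le k\le6$. A *fan* consists of three consecutive triangles of links around a vertex $o$, with rim $w_1w_2w_3w_4$. Five 6-clusters are special:

- **I:** five s-triangles around a vertex.
- **II:** four s-triangles in a zigzag strip.
- **III:** four s-triangles forming a larger triangle.
- **IV:** five t-triangles around a vertex.
- **V:** an s-fan with a leaf attached to $w_1$ by a t-link, at angle 5 from $w_1w_2$ and angle 3 from $w_1o$.

**Lemma 6.** *Unless $C$ has type I or IV, every cycle of $C$ has a side with no 5-vertex in its interior.*

*Proof.* Suppose both sides contain 5-vertices. If the cycle has six links, the sides contain $j$ and $6-j$ of them. Lemma 2(b) then gives $n\le144/j+144/(6-j)<324$.

If the cycle has at most five links, one side gives a patch $D$ with $L\le10$ and $1\le j\le5$. No interior 5-vertex is adjacent to $\partial D$, since it would be adjacent to an end of a link. Apply Lemma 3 to the blocks of $D_1$, and then Lemma 2(a). This gives $L\ge10,12,12,12,11$ for $j=1,\dots,5$.

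So $j=1$ and equality holds throughout. Thus $D$ is the ball of radius 2 around a 5-vertex, and every second boundary vertex is a 5-vertex. This is type I or IV. ∎

Assume now that $C$ is not of type I or IV. Then all other 5-vertices lie in one face of $C$, the *outer* face, and $C$ is outerplanar. Its inner faces are flat polygons.

**Lemma 7.** *Every inner face of $C$ is a triangle.*

*Proof.* Any other inner face has all angles at least 3. Two consecutive angles 3 occur only in a rectangle.

*Four sides.* The face is a rectangle $w_1w_2w_3w_4$, with t-links $w_1w_2$ and $w_3w_4$. A further link at a corner makes an angle $\gamma\in\{2,3,4,5\}$ with the t-link, measured outside. It blocks the s-side exactly when $\gamma\le3$. It blocks the diagonal (the stretch t3s) exactly when $\gamma\ge3$.

There are at most two further vertices. Such a vertex is linked to two corners exactly when it is the apex of a triangle on a side, that is, when $\gamma=2$ or $5$.

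Suppose $u$ is an apex on $w_1w_2$. The sixth vertex must block both diagonals, so it is an apex on an s-side, say $w_2w_3$. The outer stretch $u\,w_1w_4$ is then t5s. Its ends have outer angles 8 and 7, so it is free.

If there is no apex on a t-side, each s-side is blocked by its own vertex with $\gamma=3$. These two vertices must block both diagonals, so they are attached to the ends of one t-side. Then $C$ consists of two rectangles, with vertices
$$(0,0),\ (0,2),\ (2,-1),\ (2,1),\ (4,-2),\ (4,0).$$
The route from $(0,0)$ to $(4,0)$ has unblocked ends. The only link crossing it has vector $(0,2)$ and is not fatal. So $G$ is reducible by Lemma 4.

*Five sides.* The angles sum to 18, so they are $3,4,3,4,4$ in cyclic order. A sixth vertex is linked to at most two corners, and these are consecutive. Hence three consecutive corners have no further links. They form a stretch t4t, t3s or s4s, which is free. For s4s, use offset 0 at the end with angle 3.

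*Six sides.* Now $C$ is a cycle and the angles sum to 24. Suppose they are all at most 5, so that offset 2 is never blocked. An angle 3 forces angle 5 at the other end of its t-link, because t3s is not free. But then s3t5s is free. Without an angle 3 all angles are 4, and t4t or s4s4s is free.

So some vertex $w$ has angle at least 6. The other five angles are either two 3s and three 4s, or read $3,\ast,3,\ast,3$. In both cases the neighbours of $w$ have angles at most 4. A t-link at $w$ would then be free, with offset $-1$ at $w$.

Hence $w$ has two s-links and angle 6, and the second pattern is $3,4,3,5,3$ up to reversal. In both patterns there is a stretch t4t whose ends have angles at most 4. It is free. ∎

Three clusters need routes that are not in Table 1.

**Lemma 8.** *$C$ is not the path t5s5t, the path t5s5t5s5t, or an s-fan with a leaf at $w_1$ making two outer angles 4.*

*Proof.* Develop the following stretches, each starting at a leaf at $(0,0)$. The last one runs along the rim of the fan to the ear $w_4$.

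| Stretch | Further vertices | Offsets |
|---|---|---|
| t5s5t | (0,2), (1,3), (3,3) | (1,1) |
| t5s5t5s5t | (0,2), (1,3), (3,3), (5,2), (7,0) | (1,3) |
| s4s6s6s | (−1,2), (0,3), (1,4), (2,5) | (2,0) |

No end is blocked. The check in Lemma 5 fails only at $(3,0)$ for the two paths, and at the symmetric point $(4,0)$ for the longer path.

If $(3,0)$ is a 5-vertex, take the straight route to it. Its tip $(3,1)$ could have a second 5-vertex as a neighbour only at $(2,2)$, $(3,2)$ or $(4,1)$. Each of these would be adjacent to $(3,3)$ or linked to it inside the face. So this route reduces $G$.

We may therefore assume that all three routes exist. The first has length 6 and unlinked ends, so it reduces $G$. The others have length 7. By Lemma 4 it suffices to show that no path $S$ of length 3 joins their ends.

Such a path crosses no link, because it starts at a leaf and its ends are not linked. So it cuts the outer face into two discs. Each is bounded by $S$ and one of the two stretches between the ends, and has boundary length at most 13.

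When these stretches are developed, their ends are at distance 7 and 7 for the path, and 7 and 4 for the fan. Thus neither disc is flat. They contain $j$ and $6-j$ of the remaining 5-vertices, with $1\le j\le5$. The fan has the area of 9 triangles, so Lemma 2(b) gives
$$n\le169/j+169/(6-j)+9<324,$$
a contradiction. ∎

**Lemma 9.** *$C$ has one of the types I–V.*

*Proof.* By Lemma 7, each block of $C$ is a single link or a polygon made of triangles of one type. We distinguish cases by the number of vertices in a largest block. All angles below are outer angles. Note that a t-link from an ear to a vertex with angle 6 is free.

*Six vertices.* The block is a zigzag strip or a large triangle, since four triangles around a vertex close up to five. With s-links these are II and III. With t-links, the strip has an ear next to an angle 6, and the large triangle has a free stretch t4t between two ears.

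*Five vertices.* The block is a fan, and a sixth vertex can only be a leaf. It cannot be attached at $o$, where the angle is 4. So we may assume that $w_3$ and $w_4$ have no further links. In a t-fan, $w_3w_4$ is then free.

In an s-fan, the rim s6s6s is free unless there is a leaf. A leaf at $w_2$ makes angles 3 and 3, and t3s6s from it to $w_4$ is free. A leaf at $w_1$ makes an angle 3, 4 or 5 with $w_1w_2$. With angle 3 the rim is still free. Angle 4 is excluded by Lemma 8, and angle 5 gives type V.

*Four vertices.* The block is a rhombus, with obtuse corners $y,y'$ and acute corners $z,z'$. The link $yy'$ is not free, so $y$, say, has a further link, at angles 3 and 3. Then at least one acute corner is an ear, say $z'$.

In a t-rhombus, $z'y'$ is not free, so $y'$ also has a further link. Both further vertices are leaves, and t3s from $z'$ to either of them is free.

In an s-rhombus, a further link at $y'$ gives a free stretch t3s8s3t between two leaves. Otherwise the stretch s6s along $z\,y'z'$ must be blocked by a leaf at $z$, at angle 4 or 5 from $zy'$. Angle 5 leaves an angle 3 towards $y$, which would link the two leaves. With angle 4, the stretch s4s6s from this leaf to $z'$ is free.

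*Three vertices.* A link between two ears is free, so the triangle has at most one ear. If it has an ear $z$, another corner $y$ has just one further link, leading to a leaf. This link must block $zy$. So the stretch from $z$ through $y$ to the leaf is s4s, s5t or t5s, and it is free.

Otherwise each corner carries one leaf, and its two angles sum to 8. Consider the stretches from a leaf through its corner to another corner. In a t-triangle they end with offset 1, so all six angles would have to be 5, which is impossible.

In an s-triangle, those with angle 4 or 5 can end with offset 0. So the two angles along any side are both 3 or both at least 4. Two angles 3 would link two leaves. Hence all six angles are 4, and s4s4s between two leaves is free.

*Two vertices.* Now $C$ is a tree. The link of a leaf must be blocked at its other end. So the two angles beside it are at most 5 for a t-link and at most 6 for an s-link. In particular, if that end has degree 2, the word starting at the leaf is t5s, s5t, or s4s on one side and s6s on the other.

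If two leaves share a neighbour, then two of them are consecutive there, as $k\le6$. They form a free stretch t3s, s4s, t4t, t5s or s6s. So $C$ is a path with 3, 4 or 5 links, or has three legs with 1, 2 and 2 links.

With three legs, the angles at the centre are $3,3,4$. If the centre has only one s-link, its other links are at angles 3 and 7 from it. The leg containing that s-link is then free, with offset 0 at the centre.

So the centre has two s-links, and the short leg is next to a long leg that starts with an s-link. They form t3s or s4s, with offset 2 at the middle vertex of the long leg. That vertex must therefore have angle 6. Then t3s6s or s4s6s is free between two leaves.

Finally, let $C$ be a path $u_0u_1\dots u_m$. Each tabulated stretch from $u_0$ must be blocked at its far end. That end is therefore not a leaf, and its two angles sum to 10.

- *The word starts s5t.* Offset 1 on both sides forces s5t5s. Offset 2 on both sides then requires two angles of at least 6 at $u_3$, which is impossible.
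- *The word starts s4s on one side.* Offsets 0 and 2 force s4s6s. Offset 0 on this side, and offset 2 for s6s4s on the other, force s4s6s4s. On the other side, s6s4s6s has offsets 0 and 2 and forces s6s4s6s6s. So the path is s4s6s4s4s. Read from its other end it starts s4s4s, contradicting the first step.

Hence the word starts with t5s and ends with s5t. Offset 0 shows that the angles at $u_2$ and $u_{m-2}$ are 4, 5 or 6. Besides the two paths of Lemma 8, this leaves t5s4s5t, t5s4s4s5t and t5s4s6s5t. In the first two t5s4s is free, and in the last t5s4s6s is free. ∎

### 3.3 Reducibility of 1-clusters and of $k$-clusters $(7\le k\le12)$

Let $\rho(v)$ be the distance from $v$ to the nearest 5-vertex that has a link. Put $\rho=\infty$ if there are no links.

**Lemma 10.** *If two 1-clusters $p,q$ satisfy $\operatorname{dist}(p,q)\le\rho(p)+\rho(q)-4$, then $G$ is reducible.*

*Proof.* Take such a pair at minimum distance. By the triangle inequality, every vertex on a shortest path from $p$ to $q$ has $\rho\ge2$. No internal vertex $x$ of such a path is a 1-cluster, since $p,x$ would be a closer pair satisfying the inequality. So all internal vertices of shortest paths are 6-vertices, and no link crosses these paths.

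Choose a shortest path whose first bend is as late as possible. A second bend can be moved backwards, by repeatedly replacing the bend vertex with the neighbour inside the bend. When it reaches the first bend, it either postpones that bend or allows the path to be shortened. Both are impossible.

So the path is a route, and its ends are not blocked. Apply Lemma 4 and Observation 1. ∎

**Lemma 11.** *If $G$ is irreducible and $n>324$, then $G$ has exactly two clusters, each of one of the types I–V.*

*Proof.* Suppose not. By Lemmas 9 and 10, there is one $k$-cluster with $k\ge6$, and all other clusters are 1-clusters. Join its vertices by a tree in $G$ with at most $2(k-1)$ edges, using common neighbours. Cutting along this tree gives a patch $D$ with $n$ triangles. Lemma 2 applies with $L=4(k-1)$ and $c=k-6$.

For $k=10,11,12$, part (b) gives $n\le16(k-1)^2/(k-6)\le324$.

For $6\le k\le9$, the perimeter of $D_5$ is at most $26-k\le20$. Suppose one component of $D_5$ contains three 5-vertices. Each of them, say $p$, is within distance $\rho(p)-5$ of a point on the boundary walk of that component. Two of these three points are within distance 6 of each other, so Lemma 10 applies.

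Hence each block of $D_5$ has at most two 5-vertices. Both parts of Lemma 2 now give
$$n\le5(2L-5c)+\frac{(26-k)^2}{4}=15k+110+\frac{(26-k)^2}{4}<324,$$
a contradiction. ∎

### 3.4 Nanotubes

The region between two clusters of types I–V is a flat annulus. Its development is invariant under a translation, the *period*, which is the sum of the link vectors along either boundary. Up to lattice symmetry, the periods for I–V are
$$(5,5),\quad(8,2),\quad(9,0),\quad(10,0),\quad(5,6).$$
Their lengths differ, so the two clusters have the same type.

**Lemma 12.** *If $G$ has two clusters of type V and $n>324$, then $G$ is reducible.*

*Proof.* Develop one boundary of the annulus as
$$(0,0),\ (0,2),\ (1,3),\ (2,4),\ (3,5),\ (2,7),\ (3,8),\ (5,6),\ \dots$$
with the leaf at $(0,0)$. The function $h=6x-5y$ vanishes at the leaf and is at most $-7$ at the other vertices of the cluster. No reflection of the lattice preserves the line of the period. So the second boundary is the image of the first under a half-turn.

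Let $H$ be the value of $h$ at the second leaf. The region between the first boundary and $h=0$ has the area of 22 triangles, and the fan has that of 9. Thus $n=2H+62$ and $H>131$. Every integer above 49 has the form $6\alpha+11\beta$ with integers $\alpha,\beta\ge0$, so we may write $H$ in this way.

Put $f=e_1-e_2$, so that $h(f)=11$. Lattice points with equal $h$ differ by a multiple of the period. Hence $\alpha e_1+\beta f$ is a copy of the second leaf. Take the route with $\alpha$ steps $e_1$ and then $\beta$ steps $f$, with sectors spanned by $e_1,f$ and by $-e_1,-f$.

Its internal vertices have $0<h<H$, so they are 6-vertices and no link crosses the route. At each leaf the bisector makes angle 3 with the link, so neither end is blocked.

The route and its neighbours lie in the annulus. In the basis $e_1,f$, the difference of two points of the route never has coordinates of opposite signs. It is therefore at distance at least 6 from every non-zero multiple of the period $11e_1-6f$. So the reduction is admissible and the tips are not adjacent. ∎

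**Lemma 13.** *If $G$ has two clusters of one of the types I–IV, then $G$ is irreducible.*

*Proof.* Suppose a route gives a reduction to a dual IPR fullerene. Its first sector is not blocked.

In type IV, the unblocked sectors are those at rim vertices that lie inside a triangle of the cluster. So $(2,0)$ and $(0,2)$ are linked 5-vertices. If $A=1$, their link is fatal. Otherwise the route ends at $(2,0)$. This is the centre, or a rim vertex whose sector lies in the outer face, and both are blocked.

In types I–III, a sector is unblocked exactly when it is bisected by a link of an ear, or by the middle link at a vertex with three links. So $(1,1)$ is a 5-vertex linked to $v_0$. No link bisects an unblocked sector at both ends, so $A\ge2$.

If the route starts inside a triangle of the cluster, the side from $(2,-1)$ to $(1,1)$ is fatal. Hence $v_0$ is an ear and the route starts in the outer face. The boundary continues from $v_0$ in one of two ways.

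- *It continues $(1,1),(3,0)$.* If $A=2$, the link between these points is fatal. Otherwise the route ends at $(3,0)$, with offset 2 and face angle 6 or 8, so it is blocked.
- *The type is II and it continues $(1,1),(2,2),(4,1),(5,2),(6,3),(8,2)$, where the last point is $v_0$ again.* For $A\le7$, the check in Lemma 5 shows that the route meets no 5-vertex before reaching this boundary. For $A=3$ or $7$ it crosses a fatal link. For $A=2,4,5,6$ it ends at a vertex blocked by the next boundary link. For $A\ge8$, its neighbour $(8,1)$ coincides with the tip $(0,-1)$, so the reduction is not admissible. ∎

Lemmas 11–13 give the following theorem, with no computer assistance.

**Theorem 14.** *A dual IPR fullerene with more than 324 triangles is irreducible if and only if it has two 6-clusters of the same type I, II, III or IV.*

Inserting rings of 6-vertices between the two clusters shows that each type gives an infinite family. These are the nanotubes with parameters $(5,5)$, $(8,2)$, $(9,0)$ and $(10,0)$. As in [4], we also count in each family the short tubes whose two caps are linked into one 12-cluster.

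## 4 Testing and results

What remains is finite: list the IPR fullerenes with at most 324 vertices and try every reduction on each. This test needs no information about clusters or caps. Goedgebeur and McKay ran it up to 330 vertices, using the independent generators *fullgen* [2] and *buckygen* [3].

**Computed result** ([4], Section 3.3 and the tables of counts). *Among the IPR fullerenes with at most 330 vertices, the irreducible ones are the members of the four families and exactly 36 others. Each of the 36 contains a 12-cluster and has at most 112 vertices.*

Together with Theorem 14, this gives the classification.

**Theorem 15** (Goedgebeur and McKay). *The irreducible IPR fullerenes are the four infinite families of nanotubes with two caps of the same type I, II, III or IV, together with 36 fullerenes that contain a 12-cluster and have at most 112 vertices.*

It remains open whether the threshold 324 can be lowered to 112 by a comparably short argument, and whether the number 36 can be obtained without a computer.
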